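# A short proof of the weighted variation inequalities of Ma, Torrea and Xu

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Torrea and Xu proved weighted weak type (1,1), $L^p$ and BMO estimates for the $q$-variation of sharply truncated singular integrals on $\mathbb R^d$, assuming one unweighted $L^{p_0}$ bound. We deduce their theorem from textbook Calderón–Zygmund theory and one elementary lemma. The lemma bounds a sum of squared increments by the product measure of a set that does not depend on the truncation radii. The same proof gives their theorems on ball averages and on $\ell^\rho$-valued functions.

## 1. Introduction

Let $K$ be a measurable kernel on $\{(x,y)\in\mathbb R^d\times\mathbb R^d:x\ne y\}$. Assume that, for some $C,\delta>0$,

$$|K(x,y)|\le \frac{C}{|x-y|^{d}},\tag{1}$$

$$|K(x,y)-K(z,y)|+|K(y,x)-K(y,z)|\le \frac{C|x-z|^\delta}{|x-y|^{d+\delta}}\quad\text{if } |x-y|>2|x-z|.\tag{2}$$

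Condition (2) persists when $\delta$ is decreased, so we assume $\delta\le1$. For a function $a$ on $(0,\infty)$ put

$$\|a\|_{v_q}=\sup_{0<t_0<\dots<t_J}\Big(\sum_{j=1}^J|a(t_j)-a(t_{j-1})|^q\Big)^{1/q}.$$

This seminorm decreases as $q$ increases. Variations are always taken in the variable $t$. Define

$$T_tf(x)=\int_{|x-y|>t}K(x,y)f(y)\,dy,\qquad Vf(x)=\|T_tf(x)\|_{v_q}.$$

We write $M$ for the Hardy–Littlewood maximal operator over cubes and $M_sf=(M|f|^s)^{1/s}$. The mean of $F$ on a cube $Q$ is $F_Q$, and $F^\sharp(x)=\sup_{Q\ni x}|Q|^{-1}\int_Q|F-F_Q|$. The Muckenhoupt classes are denoted by $A_p$, and the bounded compactly supported functions by $L_c^\infty$.

**Theorem 1** (Ma–Torrea–Xu [MTX, Theorem 1]). *Let $2<q<\infty$. Suppose that $V$ is bounded on $L^{p_0}(\mathbb R^d)$ for some $1<p_0<\infty$.*

*(i) If $w\in A_1$, then $w(\{Vf>\lambda\})\lesssim\lambda^{-1}\|f\|_{L^1(w)}$ for all $f\in L^1(w)$ and $\lambda>0$.*

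*(ii) If $1<p<\infty$ and $w\in A_p$, then $\|Vf\|_{L^p(w)}\lesssim\|f\|_{L^p(w)}$ for all $f\in L^p(w)$.*

*(iii) If $w^{-1}\in A_1$, then $\|(Vf)^\sharp w\|_\infty\lesssim\|fw\|_\infty$ for all $f\in L^\infty_c$. In particular, $V$ is bounded from $L_c^\infty$ to BMO.*

### Earlier proofs

For smooth truncations, the kernel is a standard Banach-valued kernel; Hytönen, Lacey and Pérez [HLP] proved sharp weighted bounds in that case. Sharp truncations are harder, because the spheres $|x-y|=t$ cut through the Calderón–Zygmund cubes and destroy their cancellation.

The weak type proof in [MTX] refines that of Campbell, Jones, Reinhold and Wierdl [CJRW]. It separates interior cubes from boundary cubes, and long variations from short ones. It then sorts both radii and cubes by dyadic size and applies an almost orthogonality lemma twice. Parts (ii) and (iii) need another geometric argument, with cases depending on the gaps $t_j-t_{j-1}$. The vector-valued endpoint needs a third, due to Krause and Zorin-Kranich [KZ]: a Hölder inequality over the sizes of the cubes, within each dyadic range of radii.

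Sparse domination has since given sharp dependence on the weight and allowed weaker smoothness.

- De França Silva and Zorin-Kranich [FZ] treat Dini kernels. They assume the unweighted weak type (1,1) of $V$, and they also use a weak type bound for the variation of averages.
- Duong, Li and Yang [DLY] start from an $L^{p_0}$ bound. They first prove weak type (1,1) by the scheme of [CJRW], and then estimate a grand maximal operator.
- Wen, Wu and Xue [WWX] treat $L^r$-Hörmander kernels, and Zorin-Kranich [Z] treats spaces of homogeneous type.

The recent endpoint results [BS, CLW] concern a different class, the rough homogeneous convolution kernels.

### What is new

The theorem is known; the contribution is the proof. Lemma 2 replaces all three geometric arguments above. It removes the supremum over the radii before any geometry enters, and what remains is to estimate the mass of one spherical shell. No long and short variations, sorting by dyadic size, almost orthogonality or sparse domination are needed. I have not found this lemma in the literature on variation inequalities. We do not track the dependence of constants on the weight.

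Several ingredients are old. Counting cubes by the volume of a shell appears in [JRW, CJRW, KZ]. Expanding a square and ordering its two factors by size is familiar from $L^2$ proofs of weak type bounds, such as [C]. The sum $N$ in Proposition 3 is the classical Marcinkiewicz function (see [FS]). The routine deductions in Section 5 follow the same order as in [MTX].

## 2. Standard facts

Besides the Calderón–Zygmund decomposition and Marcinkiewicz interpolation, the proof of Theorem 1 uses only the following facts. See [GR, Chapters II and IV] or [D, Chapters 2 and 7].

**(A)** If $\varepsilon,\ell>0$ and $|x-c|\le \ell$, then
$$\int\Big(\frac{\ell}{\ell+|y-c|}\Big)^{d+\varepsilon}|F(y)|\,dy\lesssim_\varepsilon \ell^d\,MF(x).$$

**(B)** If $1<p<\infty$ and $w\in A_p$, then $w^{1-p'}\in A_{p'}$, and $M_s$ is bounded on $L^p(w)$ for all $s\ge1$ close enough to $1$. If $w\in A_1$, meaning $Mw\lesssim w$, then $w\in A_p$ for all $p>1$, and $w^s\in A_1$ for all $s>1$ close enough to $1$.

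**(C)** (Fefferman–Stein inequality.) If $1<p<\infty$, $w\in A_p$ and $F\in L^p(w)$, then $\|F\|_{L^p(w)}\lesssim\|F^\sharp\|_{L^p(w)}$.

We check that $V$ is well defined. Put $\psi(y)=(1+|y|)^{-d}$. Since $\psi\lesssim M\mathbf 1_{B(0,1)}$, we have $\psi\in L^p(w)$ whenever $1<p<\infty$ and $w\in A_p$. Applying this to the dual weight shows that $f\psi\in L^1$ for $f\in L^p(w)$. The same conclusion holds for $p=1$, because $\psi\lesssim Mw\lesssim w$.

Thus $T_tf(x)$ converges absolutely and is continuous in $t$, so $Vf$ is measurable. Dominated convergence gives

$$Vf\le\liminf_n Vf_n\quad\text{if } f_n\to f \text{ a.e. and } |f_n|\le|f|.\tag{3}$$

Finally, for integrable $\phi$ and real measurable $v$, the sets $\{t_{j-1}<v\le t_j\}$ are disjoint. Hence

$$\Big\|\int_{\{v>t\}}\phi\,\Big\|_{v_1}\le\int|\phi|,\qquad\text{and in particular}\qquad Vf(x)\lesssim\int\frac{|f(y)|}{|x-y|^d}\,dy.\tag{4}$$

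## 3. The lemma

The lemma measures the effect of replacing a cutoff $\{u>t\}$ by a nearby cutoff $\{v>t\}$.

**Lemma 2.** *Let $X\subset\mathbb R^d$ be measurable, let $\phi\in L^1(X)$, and put $dm=|\phi|\,dy$. Let $u,v,h$ be real measurable functions on $X$ with $|u-v|\le h$. Define*

$$D(t)=\int_{\{u>t\}}\phi-\int_{\{v>t\}}\phi,\qquad S(y)=\{z\in X:\ h(z)\le h(y),\ |u(z)-u(y)|\le2h(y)\}.$$

*Then*

$$\|D\|_{v_2}^2\le8\int_X m(S(y))\,dm(y).$$

*Proof.* Let $E_t=\{\min(u,v)\le t<\max(u,v)\}$, so that $D(t)=\int_{E_t}\operatorname{sgn}(u-v)\,\phi$.

On $E_t$ we have $|u-t|\le h$. Any two points $y,z\in E_t$ therefore satisfy $|u(y)-u(z)|\le h(y)+h(z)$, and so $z\in S(y)$ or $y\in S(z)$. By symmetry, every measurable $E\subset E_t$ satisfies

$$m(E)^2=(m\otimes m)(E\times E)\le2\int_E m(E\cap S(y))\,dm(y).\tag{5}$$

Given $t_0<\dots<t_J$, put $E_j^+=E_{t_j}\setminus E_{t_{j-1}}$ and $E_j^-=E_{t_{j-1}}\setminus E_{t_j}$. Then

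$$|D(t_j)-D(t_{j-1})|^2\le 2\,m(E_j^+)^2+2\,m(E_j^-)^2 .$$

For each $y$, the set $\{t:y\in E_t\}$ is an interval. So, as $t$ increases, $y$ enters $E_t$ at most once and leaves it at most once. Thus the sets $E_j^+$ are pairwise disjoint, and so are the sets $E_j^-$. Apply (5) to each of them and sum over $j$. ∎

## 4. Two pointwise estimates

We apply the lemma twice, both times with $u(y)=|x-y|$. In (a) we move $y$ to the centre of its cube. In (b) we move $x$ to a nearby point. This section uses (1) and (2), but not the $L^{p_0}$ bound.

**Proposition 3.**

*(a) Let $\{Q\}$ be a family of disjoint cubes, with centres $c_Q$ and diameters $h_Q$. Let $b\in L_c^\infty$ vanish outside their union, and suppose that $\int_Qb=0$ and $\int_Q|b|\le2^{d+1}|Q|$ for each $Q$. Then, for every $x\in\mathbb R^d$,*

$$\min\{1,Vb(x)\}^2\lesssim N(x):=\sum_Q\theta_Q(x)^{d+\delta},\qquad \theta_Q(x)=\frac{h_Q}{h_Q+|x-c_Q|}.$$

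*(b) Let $1<s<\infty$, $\ell>0$ and $|x-x'|\le \ell$. If $f\in L_c^\infty$ vanishes on $B(x,4\ell)$, then*

$$|Vf(x)-Vf(x')|\lesssim_s M_sf(x).$$

*Proof of (a).* By (3) we may assume that the family is finite. We may also assume $N(x)\le10^{-d-\delta}$, since otherwise the claim is trivial. Then $R_Q:=|x-c_Q|\ge9h_Q$ for every $Q$, and $\theta_Q\approx h_Q/R_Q$.

Apply Lemma 2 on $X=\bigcup Q$ with

$$\phi(y)=K(x,y)b(y),\qquad u(y)=|x-y|,\qquad v(y)=R_Q,\qquad h(y)=h_Q\qquad(y\in Q).$$

Then

$$T_tb(x)=D(t)+\sum_{Q:\,R_Q>t}\int_Q\phi .$$

Since $\int_Qb=0$, the $1$-variation of the last sum is at most

$$\sum_Q\int_Q|K(x,y)-K(x,c_Q)|\,|b(y)|\,dy\lesssim N(x),\tag{6}$$

where we used (2).

It remains to bound $D$. Let $y\in Q$. Every cube $P$ of the family that meets $S(y)$ has $h_P\le h_Q$, and therefore lies entirely in the shell

$$\{z:\ \big||x-z|-R_Q\big|\le4h_Q\}.$$

This shell has volume $\lesssim h_QR_Q^{d-1}$, and $|K(x,z)|\lesssim R_Q^{-d}$ on it. These cubes $P$ are disjoint, so

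$$m(S(y))\lesssim R_Q^{-d}\sum_P\int_P|b|\lesssim R_Q^{-d}\sum_P|P|\lesssim\theta_Q.$$

By (1) we also have $m(Q)\lesssim\theta_Q^d$. Lemma 2 now gives

$$\|D\|_{v_2}^2\lesssim\sum_Q\theta_Q^{d+1}\le N(x).$$

Hence $Vb(x)\lesssim N(x)^{1/2}+N(x)\lesssim N(x)^{1/2}$. ∎

*Proof of (b).* Both $Vf(x)$ and $Vf(x')$ are finite by (4). It therefore suffices to bound $\|T_tf(x)-T_tf(x')\|_{v_2}$. Apply Lemma 2 on $X=\{y:|x-y|\ge4\ell\}$ with

$$\phi(y)=K(x,y)f(y),\qquad u(y)=|x-y|,\qquad v(y)=|x'-y|,\qquad h(y)=\ell.$$

Then

$$T_tf(x)-T_tf(x')=D(t)+\int_{\{v>t\}}\big(K(x,y)-K(x',y)\big)f(y)\,dy.$$

By (4), (2) and (A), the $1$-variation of the last term is at most

$$\int_X|K(x,y)-K(x',y)|\,|f(y)|\,dy\lesssim Mf(x).\tag{7}$$

Let $y\in X$ and $R=|x-y|$. Then $S(y)$ lies in the shell $\{z:\big||x-z|-R\big|\le2\ell\}$, and $2\ell\le R/2$. By (1) and Hölder's inequality,

$$m(S(y))\lesssim R^{-d}\,(\ell R^{d-1})^{1/s'}\Big(\int_{B(x,2R)}|f|^s\Big)^{1/s}\lesssim(\ell/R)^{1/s'}M_sf(x).$$

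Lemma 2 and (A) give

$$\|D\|_{v_2}^2\lesssim M_sf(x)\int_X\frac{\ell^{1/s'}\,|f(y)|}{|x-y|^{d+1/s'}}\,dy\lesssim M_sf(x)\,Mf(x).$$

Since $Mf\le M_sf$, the claim follows. ∎

## 5. Proof of Theorem 1

By (3) and Fatou's lemma, it suffices to consider $f\in L_c^\infty$.

**Step 1. If $w\in A_1$ and $V$ is bounded on $L^{p_0}(w)$, then (i) holds for $w$.**

By homogeneity we may take $\lambda=2$. The Calderón–Zygmund decomposition at height $1$ gives disjoint cubes $Q$ with $|Q|<\int_Q|f|\le2^d|Q|$, and $|f|\le1$ a.e. outside their union. Let $g=f_Q$ on each $Q$, let $g=f$ elsewhere, and put $b=f-g$. Both functions lie in $L_c^\infty$, and $|g|\le2^d$. Hence

$$w(\{Vg>1\})\lesssim\int|g|^{p_0}w\lesssim\int|g|\,w\le\int|f|\,Mw.$$

By Proposition 3(a) and (A),

$$w(\{Vb>1\})\lesssim\sum_Q\int\theta_Q^{d+\delta}\,w\lesssim\sum_Q|Q|\inf_QMw\le\int|f|\,Mw.$$

Since $Vf\le Vg+Vb$ and $Mw\lesssim w$, this proves Step 1.

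**Step 2. For $1<s\le p_0$ we have $(Vf)^\sharp\lesssim M_sf$.**

By Step 1 with $w=1$ and interpolation, $V$ is bounded on $L^s$. Let $Q\ni x$ be a cube of diameter $\ell$. Put $f_1=f\mathbf 1_{B(x,4\ell)}$ and $f_2=f-f_1$. For $x'\in Q$, sublinearity and Proposition 3(b) give

$$|Vf(x')-Vf_2(x)|\le Vf_1(x')+CM_sf(x).$$

The mean of $Vf_1$ over $Q$ is at most $|Q|^{-1/s}\|Vf_1\|_s\lesssim|Q|^{-1/s}\|f_1\|_s\lesssim M_sf(x)$. Averaging over $x'\in Q$ proves Step 2.

**Step 3. Conclusion.**

For (iii), choose $s\in(1,p_0]$ with $w^{-s}\in A_1$. Then, almost everywhere,

$$(Vf)^\sharp\lesssim M_sf\le\|fw\|_\infty\,M(w^{-s})^{1/s}\lesssim\|fw\|_\infty\,w^{-1}.$$

For (ii), choose $s\in(1,p_0]$ such that $M_s$ is bounded on $L^p(w)$. Put $F_n=\min(Vf,n)$. By (4) we have $F_n\le C_{f,n}\,\psi$, so $F_n\in L^p(w)$. Truncation is $1$-Lipschitz, so $F_n^\sharp\le2(Vf)^\sharp$. By (C) and Step 2,

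$$\|F_n\|_{L^p(w)}\lesssim\|M_sf\|_{L^p(w)}\lesssim\|f\|_{L^p(w)}$$

uniformly in $n$. Now let $n\to\infty$.

Finally, (i) follows from (ii) and Step 1, because $A_1\subset A_{p_0}$. ∎

## 6. Averages and vector-valued functions

The other two theorems of [MTX], Theorems 2 and 6, need no further geometry. Let $A_tf(x)$ be the mean of $f$ over $B(x,t)$. As in [MTX], the role of the $L^{p_0}$ hypothesis is played by a theorem of Jones, Rosenblatt and Wierdl [JRW]: for $q>2$, the operator $f\mapsto\|A_tf\|_{v_q}$ is bounded on $L^2(\mathbb R^d)$.

**Theorem 4.** *Let $2<q<\infty$.*

*(a) Conclusions (i)–(iii) hold for $Vf=\|A_tf\|_{v_q}$.*

*(b) Let $V$ be as in Theorem 1 or as in (a), and let $1<\rho<\infty$. Then (i)–(iii) hold for finite sequences $f=(f_k)$, with*
$$|f|=\Big(\sum_k|f_k|^\rho\Big)^{1/\rho},\qquad Vf=\Big(\sum_k(Vf_k)^\rho\Big)^{1/\rho}.$$
*The constants do not depend on the length of the sequence.*

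*Proof.* Section 5 used only the following properties of $V$: sublinearity, (3), the second inequality in (4), Proposition 3, and one $L^{p_0}$ bound. The first two are clear in both cases. We verify the others.

(a) The kernel $K(x,y)=|x-y|^{-d}$ satisfies (1) and (2). For this kernel,

$$|B(0,1)|\,A_tf=H_tf-T_tf,\qquad\text{where}\quad H_tf(x)=\int\min\{t^{-d},K(x,y)\}\,f(y)\,dy.$$

The estimates of Section 4 and (4) apply to $T_t$, since they do not require boundedness.

For $\alpha,\beta\ge0$, the function $t\mapsto\min\{t^{-d},\alpha\}-\min\{t^{-d},\beta\}$ is monotone, with $1$-variation $|\alpha-\beta|$. Hence $\|H_tf(x)\|_{v_1}\le\int K(x,y)|f(y)|\,dy$. For the same reason, in the two settings of Proposition 3:

- $\|H_tb(x)\|_{v_1}$ is at most the left side of (6), because $\int_Qb=0$;
- $\|H_tf(x)-H_tf(x')\|_{v_1}$ is at most the left side of (7).

So (4) and Proposition 3 hold for the averages, and Section 5 applies with $p_0=2$.

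(b) Write $|\cdot|$ for the $\ell^\rho$ norm. For $a=(a_k(t))$, put $\|a\|_{v_q}=|(\|a_k\|_{v_q})_k|$. By Minkowski's inequality, all the $1$-variation bounds above remain valid, including those for $H_t$.

Let $r=\min(2,\rho)$. We claim that for $\phi=(\phi_k)$ and $dm=|\phi|\,dy$, Lemma 2 takes the form

$$\|D\|_{v_r}^r\le8\int_X m(S(y))^{r-1}\,dm(y).\tag{8}$$

First let $\phi$ be scalar. Inserting $m(E\cap S(y))\le m(E)^{2-r}m(S(y))^{r-1}$ into (5) gives

$$m(E)^r\le2\int_Em(S(y))^{r-1}\,dm(y).$$

Summing over the sets $E_j^\pm$ as before proves (8).

In general, apply the scalar case to each $\phi_k$, with $dm_k=|\phi_k|\,dy$, and take the $\ell^{\rho/r}$ norm in $k$. Minkowski's inequality, followed by Hölder's inequality with $\frac r\rho=\frac{r-1}\rho+\frac1\rho$, gives

$$\|D\|_{v_r}^r\le8\int_X\big|\big(m_k(S(y))\big)_k\big|^{r-1}\,|\phi(y)|\,dy.$$

Since $|(m_k(S))_k|\le m(S)$ for every measurable $S$, this proves (8).

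Now decrease $\delta$ so that $\delta\le r-1$, and use (8) in Section 4. The bounds for $m(Q)$ and $m(S(y))$ are unchanged. In the two settings they give, respectively,

$$\|D\|_{v_r}^r\lesssim\sum_Q\theta_Q^{d+r-1}\le N(x)\qquad\text{and}\qquad\|D\|_{v_r}^r\lesssim M_sf(x)^{r-1}Mf(x).$$

The second estimate uses (A) with $\varepsilon=(r-1)/s'$. Thus Proposition 3 holds for sequences.

The scalar case of (ii), summed over $k$, shows that $V$ is bounded from $L^\rho(\ell^\rho)$ to $L^\rho$. Section 5 therefore applies with $p_0=\rho$, using the Calderón–Zygmund cubes of the scalar function $|f|$. ∎
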